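# A nonlocal coupled modified complex short pulse equation: Darboux transformation, complex hodograph and global N-breather solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Shen and Zhu constructed a Darboux transformation (DT) for the nonlocal coupled modified complex integrable dispersionless (cm-CID) equation. They could not transfer its solutions to the associated nonlocal short pulse (cm-CSP) equation, because their hodograph transformation requires a real density. We give a DT of arbitrary order for any number of components, and we remove the reality requirement by inverting the hodograph transformation in the complex domain. For every $N$ and all signs of the nonlinearity, this yields global real-analytic $N$-breather solutions of the nonlocal cm-CSP equation, together with their long-time asymptotics. We also show that the complex hodograph is needed. Every decaying analytic solution with real density reduces to a real solution of a local equation. Wherever the transport velocity is not real, every classical solution is analytic in space, so a dense set of Schwartz data admits no solution.

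**Keywords:** nonlocal short pulse equation, Darboux transformation, complex hodograph transformation, breathers, asymptotic behavior

## 1. Introduction

The nonlocal nonlinear Schrödinger equation of Ablowitz and Musslimani [1],
$$\mathrm iu_t+u_{xx}+u^2u^*(-x,t)=0,$$
led to the study of many integrable equations that couple a field to its mirror image. For ultra-short pulses the basic model is the short pulse equation [2]. It has complex and coupled versions [3], and a multi-component modified version due to Matsuno [4]. Nonlocal short pulse equations and their hodograph transformations were studied in [5–7].

Sun, Shen and Zhu [8] introduced the nonlocal cm-CID equation
$$\rho_s=(\sigma_1u\tilde u^*+\sigma_2v\tilde v^*)_y,\qquad \binom uv_{ys}+\frac{\rho^2-\sigma_1u_y\tilde u^*_y-\sigma_2v_y\tilde v^*_y}{\rho}\binom uv=0,\tag{1}$$
and the nonlocal cm-CSP equation
$$\binom uv_{xt}=\binom uv+\Big((\sigma_1u\tilde u^*+\sigma_2v\tilde v^*)\binom uv_x\Big)_x-(\sigma_1u_x\tilde u^*_x+\sigma_2v_x\tilde v^*_x)\binom uv.\tag{2}$$
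Here $\sigma_j=\pm1$, the tilde reverses both independent variables, and $\tilde\rho^*=\rho$. They derived an $N$-fold DT for (1), wrote out the spatial part of its proof for $N\le2$, and found the asymptotics for $N=2$. Their main theorem carries a solution back to (2) only when $\rho$ is real. Their densities are complex, so they obtain no solution of (2).

Which solutions have real density, and does a complex density really prevent the return to (2)? We answer these questions through four results.

1. **Theorem 2** gives a DT for any order, any seed and any number of components. The spectral matrix need not be diagonalizable.
2. **Theorem 4** gives $10N$-parameter families of global solutions of (2), with non-real hodograph coordinate, for every $N$ and all $\sigma_1,\sigma_2$. Their collisions are elastic, with explicit shifts.
3. **Theorem 7** classifies the decaying analytic solutions with real density.
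4. **Theorem 8** shows that classical solutions of (2) are analytic in $x$ wherever $\sigma_1u\tilde u^*+\sigma_2v\tilde v^*$ is not real.

Several ingredients have precedents. Theorem 2 is a vectorial Moutard transformation [9], constrained by Sylvester-type equations as in [10]. For the real vector sine-Gordon equation, simple-pole dressing and the collision shifts in the variables $(y,s)$ are due to Mikhailov, Papamikos and Wang [11]. Producing PT-symmetric solutions by imaginary phase shifts is a known device [12]. Theorem 8 is analogous to results for complex first-order equations [13, 14]. To our knowledge, Theorems 4, 7 and 8 are new.

Section 2 constructs the DT. Section 3 treats the complex hodograph and the breathers. Sections 4 and 5 prove the rigidity and analyticity theorems, and Section 6 discusses what remains open.

## 2. Construction of the Darboux transformation

For $a,b\in\mathbb C^n$ we write $a\cdot b=\sum a_ib_i$ and $a^2=a\cdot a$, without conjugation. Define $q\in\mathbb C^4$ by
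$$q_1+\mathrm iq_2=u,\quad q_1-\mathrm iq_2=\sigma_1\tilde u^*,\quad q_3+\mathrm iq_4=v,\quad q_3-\mathrm iq_4=\sigma_2\tilde v^*.$$
Then (1) and (2) become, respectively,
$$\rho_s=(q^2)_y,\qquad q_{ys}+(\rho-q_y^2/\rho)\,q=0,\tag{3}$$
$$q_{xt}=q+(q^2q_x)_x-q_x^2\,q,\tag{4}$$
subject to the reduction
$$\tilde q^*=Sq,\qquad \tilde\rho^*=\rho,\tag{5}$$
where $S=\operatorname{diag}(\sigma_1,\sigma_1,\sigma_2,\sigma_2)$. From now on $n$ is arbitrary and $S$ is any diagonal matrix with entries $\pm1$. For complex $y$ and real $s$ we set $\tilde f^*(y,s)=f(-y^*,-s)^*$.

**Proposition 1.** (a) For a solution of (3), the function $m=\rho+q_y^2/\rho$ depends only on $y$. The functions $w=2q$ and $r=2\rho-m$ satisfy
$$w_{ys}+rw=0,\qquad r_s=w\cdot w_y,\qquad r^2+w_y^2=m^2.\tag{6}$$
Conversely, (6) implies (3) wherever $\rho=(r+m)/2\ne0$.

(b) Let $(q,\rho)$ be a holomorphic solution of (3), and let $\chi_y=\rho\neq0$, $\chi_s=q^2$. Then $q$ solves (4) locally in the variables $x=\chi(y,s)$, $t=-s$.

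**Proof.** Equation (3) gives $m_s=(\rho_s-2q\cdot q_y)(1-q_y^2/\rho^2)=0$. Also $r=\rho-q_y^2/\rho$, so (a) follows by substitution. For (b), we have $\partial_y=\rho\partial_x$ and $\partial_s=q^2\partial_x-\partial_t$. The second equation of (3) thus becomes $\rho(q^2q_x-q_t)_x+\rho(1-q_x^2)q=0$. ∎

The normalization $\rho=(1+q_x^2)^{-1}$ used in [8] is the case $m=1$.

Fix a constant $M\times M$ matrix $L$. For $\psi\in\mathbb C^M$ and $\Xi\in\mathbb C^{M\times n}$, consider the linear system
$$\begin{gathered}\psi_{ss}=L\psi+\Xi w,\qquad \Xi_s=-\psi_sw^T,\\ L\psi_y=-(r\psi_s+\Xi w_y),\qquad\psi_{ys}=-r\psi,\qquad \Xi_y=-\psi w_y^T.\end{gathered}\tag{7}$$
For invertible $L$ this is a first-order system for $(\psi,\psi_s,\Xi)$, and it is compatible by (6). Let the $M\times M$ matrix $W$ satisfy
$$W_s=\psi_s\psi^T,\qquad W_y=\psi\psi_y^T,\tag{8}$$
$$W+W^T=\psi\psi^T,\qquad LW^T+WL^T=\psi_s\psi_s^T+\Xi\Xi^T.\tag{9}$$
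By (7), the equations (8) are compatible, and the two sides of each equation in (9) have equal derivatives. So (9) need only be imposed at one point.

**Theorem 2.** Let $(w,r)$ solve (6), and let (7)–(9) hold. Where $\det W\ne0$, put
$$\varphi=W^{-T}\psi,\qquad h=\varphi\cdot\psi_s=\partial_s\ln\det W.$$
Then
$$\hat w=w+\Xi^T\varphi,\qquad \hat r=r+h_y\tag{10}$$
solve (6) with the same $m$, and $\hat w^2=w^2+2h_s$. Thus $\hat\rho=\rho+h_y/2$, and the new hodograph function is $\hat\chi=\chi+h/2$.

Suppose also that the seed satisfies (5), and that for a constant invertible matrix $\Gamma$,
$$\tilde\psi^*=\Gamma\psi,\qquad\tilde\Xi^*=\Gamma\Xi S,\qquad\tilde W^*=\Gamma W\Gamma^T.\tag{11}$$
Then the new solution satisfies (5), and $\tilde h^*=-h$.

**Proof.** The first equation of (9) gives
$$z^TWz=\tfrac12(z\cdot\psi)^2\quad\text{for every }z\in\mathbb C^M.\tag{12}$$
Taking $z=\varphi$ shows that $\psi\cdot\varphi=1+\epsilon$ with a locally constant $\epsilon=\pm1$. It follows that $W\varphi=(\psi\psi^T-W^T)\varphi=\epsilon\psi$.

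Put $e=W^{-T}\psi_s$, $f=W^{-T}\psi_y$ and $g=\Xi^T\varphi$. From (7) and (8),
$$\varphi_s=e-h\varphi,\qquad \varphi_y=-\epsilon f,\qquad f_s=-(r+f\cdot\psi_s)\varphi.$$
Differentiating $h$ and $g$ with respect to $y$ gives
$$\hat r=-\epsilon(r+f\cdot\psi_s),\qquad \hat w_y=-\epsilon(w_y+\Xi^Tf).$$
Hence
$$\hat w_{ys}=\epsilon(r+f\cdot\psi_s)(w+g)=-\hat r\hat w.$$
Next, (7) and (9) give
$$\hat r^2+\hat w_y^2=m^2+2f\cdot(r\psi_s+\Xi w_y)+f^T(\psi_s\psi_s^T+\Xi\Xi^T)f=m^2-2f^TL\psi_y+2f^TLW^Tf=m^2.$$

Since $W^{-1}\psi=\epsilon\varphi$, we have $e\cdot\psi=\epsilon h$. Then (12) gives $e\cdot\psi_s=h^2/2$, and so
$$h_s=-\tfrac12h^2+\varphi^TL\psi+g\cdot w.$$
The second equation of (9) gives $g^2=2\varphi^TL\psi-h^2$. Therefore $\hat w^2=w^2+2h_s$, and $\hat r_s=(w^2/2+h_s)_y=\hat w\cdot\hat w_y$.

Finally, (11) implies $\tilde\varphi^*=\Gamma^{-T}\varphi$. Hence $\tilde g^*=Sg$ and $\tilde h^*=-h$. ∎

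## 3. Breather solutions with vanishing boundary condition

We take the zero seed $w=0$, $r=m=1$, $\chi=y$, and drop the hats. For invertible $L$ the data $\psi,\Xi,W$ are entire in $(y,s)$. The hodograph relation is
$$x=y+\tfrac12h(y,-t).\tag{13}$$
We keep $x$ and $t$ real and solve for a complex $y$.

**Proposition 3.** Assume (11). Suppose that, for some $\eta>0$, we have $\det W\ne0$ and $|h|<2\eta$ whenever $|\operatorname{Im}y|\le\eta$ and $s\in\mathbb R$. Then for each $(x,t)\in\mathbb R^2$, equation (13) has exactly one root $y(x,t)$ with $|y-x|<\eta$. The function $q(x,t)=\frac12w(y(x,t),-t)$ is a real-analytic solution of (4) on $\mathbb R^2$ and satisfies $\tilde q^*=Sq$.

**Proof.** On the circle $|y-x|=\eta$ we have $|h/2|<|y-x|$. By Rouché's theorem there is exactly one root in the disc, and it is simple. Thus $\rho=1+h_y/2\neq0$ at the root, and the root extends holomorphically in $(x,t)$ near every real point. Proposition 1(b) gives (4). Since $\tilde h^*=-h$, uniqueness gives $y(-x,-t)=-y(x,t)^*$. The symmetry of $q$ follows. ∎

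Now let $L=\operatorname{diag}(k_a^2)$, with distinct nonzero $k_a^2$, and put $\theta_a=k_as-y/k_a$. Take $\psi_a=A_a+B_a$, where $A_a$ and $B_a$ are constant multiples of $e^{\theta_a}$ and $e^{-\theta_a}$. Let row $a$ of $\Xi$ be $k_ac_a^T$, where $c_a\in\mathbb C^n$ is constant and $c_a^2=4A_aB_a$.

Then (7)–(9) hold with $W_{aa}=\psi_a^2/2$ and, for $a\ne b$,
$$\begin{aligned}W_{ab}&=\frac{\psi_{a,s}\psi_{b,s}+k_ak_b\,c_a\cdot c_b-k_a^2\psi_a\psi_b}{k_b^2-k_a^2}\\&=\frac{k_a(A_aA_b+B_aB_b)}{k_a+k_b}+\frac{k_a(A_aB_b+B_aA_b)}{k_a-k_b}-\frac{k_ak_b\,c_a\cdot c_b}{k_a^2-k_b^2}.\end{aligned}\tag{14}$$
The first form verifies (9), and the second verifies (8).

For $N$ breathers let $M=2N$ and $j'=j+N$. For $1\le j\le N$ choose
$$k_j=\alpha_j+\mathrm i\beta_j,\qquad\omega_j=\mu_j+\mathrm i\nu_j,\qquad c_j\in\mathbb C^n\ \text{ with }\ c_j^2=1,$$
where $\alpha_j,\beta_j>0$ and $\mu_j,\nu_j\in\mathbb R$. Set
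$$k_{j'}=k_j^*,\quad\omega_{j'}=-\omega_j^*,\quad c_{j'}=Sc_j^*,\qquad\psi_a=\cosh\Theta_a,\quad\Theta_a=\theta_a+\omega_a.\tag{15}$$
Since $\tilde\Theta_j^*=-\Theta_{j'}$, condition (11) holds with the permutation matrix $\Gamma$ that exchanges $j$ and $j'$. We write
$$X_j=\alpha_j\Big(s-\frac y{|k_j|^2}\Big),\qquad Y_j=\beta_j\Big(s+\frac y{|k_j|^2}\Big),\qquad\delta_j=c_j\cdot Sc_j^*\in\mathbb R.$$
Then $\Theta_j+\Theta_{j'}=2X_j+2\mathrm i\nu_j$ and $\Theta_j-\Theta_{j'}=2\mathrm iY_j+2\mu_j$.

### 3.1 One-breather solutions

For $N=1$ we omit the index on the parameters. Put
$$\tau=\beta^2\cosh(2X+2\mathrm i\nu)-\alpha^2\cosh(2\mathrm iY+2\mu)+|k|^2\delta.$$
By (14), $\Omega:=(W_{12}-W_{21})/2=\mathrm i\tau/(4\alpha\beta)$. Moreover $\det W=\Omega^2$ and $\varphi=(\psi_2,-\psi_1)^T/\Omega$. Hence
$$q=\frac{2\mathrm i\alpha\beta}{\tau}\big(k^*Sc^*\cosh\Theta_1-kc\cosh\Theta_2\big),\qquad x=y+\partial_s\ln\tau,\qquad t=-s.\tag{16}$$

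### 3.2 N-breather solutions and their asymptotic behavior

**Theorem 4.** Fix $N\ge1$, numbers $0<\beta_1<\dots<\beta_N$, and $\omega_j,c_j$ as above. Assume
$$\cosh(2\xi+2\mathrm i\nu_j)+\delta_j\ne0\qquad(\xi\in\mathbb R,\ 1\le j\le N).\tag{17}$$
There are $\alpha_0,C>0$ such that the following holds for all $\alpha_1,\dots,\alpha_N\in(0,\alpha_0)$. Write $\alpha=\max_j\alpha_j$.

(i) The data (15) define, through (13), a real-analytic solution of (4) on $\mathbb R^2$ with $\tilde q^*=Sq$. It satisfies
$$|q(x,t)|\le C\alpha\sum_j\operatorname{sech}\big(\alpha_j(t+x/|k_j|^2)\big).$$

(ii) Let $q^{[j]}$ be the one-breather (16) with parameters $k_j,\omega_j,c_j$. Define real numbers $s_j,y_j,x_j$ by
$$k_js_j-\frac{y_j}{k_j}=\sum_{l\ne j}\operatorname{sgn}(j-l)\log\frac{(k_j-k_l)(k_j-k_l^*)}{(k_j+k_l)(k_j+k_l^*)},\qquad x_j=y_j-2\sum_{l\ne j}\operatorname{sgn}(j-l)\alpha_l,$$
with any branches of the logarithms. For some $\gamma>0$, uniformly in $x$,
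$$q(x,t)=\sum_{j=1}^Nq^{[j]}(x\pm x_j,\,t\mp s_j)+O(e^{-\gamma|t|}),\qquad t\to\pm\infty.\tag{18}$$

(iii) If $\mu_j\ne0$ or $\sin2\nu_j\ne0$ for some $j$, then neither $q^2$ nor $y(x,t)$ is real-valued on $\mathbb R^2$.

Condition (17) holds whenever $\sin2\nu_j\neq0$ and $\cos2\nu_j\ne-\delta_j$, so it holds for almost all phases. The family has $2N(n+1)$ real parameters, which is $10N$ for equation (2). Imaginary translations of $(y,s)$ account for only two of the $2N$ free phases $\mu_j,\nu_j$.

**Proof of (i).** We work in the strip $|\operatorname{Im}y|\le1$, $s\in\mathbb R$. In this part the constants do not depend on the small numbers $\alpha_j$.

Put $\xi_j=\operatorname{Re}X_j$ and $H_j=H_{j'}=\cosh\xi_j$. In the strip, $\operatorname{Im}X_j=O(\alpha_j)$ and $\operatorname{Im}Y_j=O(1)$. Hence $\psi_a$ and $\psi_{a,s}$ are $O(H_a)$. The $\beta_j$ are distinct, so (14) gives $W_{ab}=O(H_aH_b)$ unless $\{a,b\}=\{j,j'\}$ for some $j$. For the remaining entries,
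$$\begin{aligned}\alpha_jW_{jj'}&=\frac{k_j}4\cosh(2X_j+2\mathrm i\nu_j)+\frac{\alpha_jk_j}{4\mathrm i\beta_j}\cosh(2\mathrm iY_j+2\mu_j)+\frac{\mathrm i|k_j|^2\delta_j}{4\beta_j}\\&=\frac{\mathrm i\beta_j}4\big[\cosh(2\xi_j+2\mathrm i\nu_j)+\delta_j\big]+O(\alpha_jH_j^2),\end{aligned}$$
and $W_{j'j}=-W_{jj'}+O(H_j^2)$. By (17) and the growth of $\cosh$, the modulus of the bracket lies between two positive multiples of $H_j^2$.

Let $D$ be the diagonal matrix with entry $\sqrt{\alpha_j}/H_j$ in positions $j$ and $j'$. Up to an error $O(\alpha)$, the matrix $DWD$ is a direct sum of blocks $\begin{pmatrix}0&b_j\\-b_j&0\end{pmatrix}$, with $|b_j|$ bounded above and below. For small $\alpha_0$ it therefore has a uniformly bounded inverse.

Since $D\psi=O(\sqrt\alpha)$ and $\varphi=D(DW^TD)^{-1}D\psi$, we obtain $\varphi_a=O(\alpha/H_a)$. Consequently
$$|w|\le C\alpha\sum_jH_j^{-1},\qquad|h|\le C\alpha.\tag{19}$$
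Proposition 3 now applies with $\eta=1$, and $y(x,t)-x=O(\alpha)$. This proves (i). We decrease $\alpha_0$ so that the same conclusions hold for each $q^{[j]}$, and so that $|k_1|<\dots<|k_N|$.

**Proof of (ii).** We first record an exact elimination rule for (14). Suppose that an index $l$ has $c_l=0$ and $\psi_{l,s}=\kappa\psi_l\ne0$, where $\kappa=\pm k_l$. For $a\ne l$ put
$$A_a'=\frac{k_a-\kappa}{k_a+\kappa}A_a,\qquad B_a'=\frac{k_a+\kappa}{k_a-\kappa}B_a,\qquad\psi_a'=A_a'+B_a'.\tag{20}$$
Then $W_{al}=\psi_l(\psi_a+\psi_a')/2$ and $W_{la}=\psi_l(\psi_a-\psi_a')/2$. Eliminating $\varphi_l$ from $W^T\varphi=\psi$ replaces $\psi_a$ by $\psi_a'$, and $W_{ab}$ by
$$W'_{ab}=W_{ab}-\tfrac12(\psi_a+\psi_a')(\psi_b-\psi_b').$$
Clearly $W'_{aa}=\psi_a'^2/2$. For $a\ne b$ we apply the identity
$$\frac k{k+k'}-\frac{2k\kappa}{(k+\kappa)(k'+\kappa)}=\frac k{k+k'}\,\frac{(k-\kappa)(k'-\kappa)}{(k+\kappa)(k'+\kappa)}$$
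with $k=\pm k_a$ and $k'=\pm k_b$. It shows that $W'$ is the matrix (14) for the data $(A_a',B_a',c_a)$. Row $l$ of $\Xi$ vanishes and $\det W=W_{ll}\det W'$. Therefore
$$w=w',\qquad h=h'+2\kappa.\tag{21}$$

From here on the $\alpha_j$ are fixed. Partition $\mathbb R$ into intervals $I_1,\dots,I_N$, with $|k_j|^2$ interior to $I_j$. Consider the part of the strip where $\operatorname{Re}y/s\in I_j$, and let $t=-s\to\pm\infty$. For $l\ne j$ we have $\varsigma_l\xi_l\ge\gamma|t|$ for some $\gamma>0$, where $\varsigma_l=\pm\operatorname{sgn}(j-l)$.

By the first form of (14), the values of $w$ and $h=\varphi\cdot\psi_s$ at a point are unchanged when $(\psi_a,\psi_{a,s},c_a)$ is multiplied by a nonzero number. Divide these data by $H_a$. They become bounded, and by the proof of (i) the rescaled $W$ has a bounded inverse.

For $a\in\{l,l'\}$ with $l\neq j$, replace $\psi_a$ by $\frac12e^{\varsigma_l\Theta_a}$ and $c_a$ by $0$. This changes the rescaled data by $O(e^{-\gamma|t|})$, so it changes $w$ and $h$ by the same order. Now eliminate these indices one at a time, using (20) and (21) with $\kappa=\varsigma_lk_a$. The two remaining phases become $\Theta_j$ and $\Theta_{j'}$ evaluated at $(y\pm y_j,s\pm s_j)$. Up to errors $O(e^{-\gamma|t|})$,
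$$w=w^{[j]}(y\pm y_j,s\pm s_j),\qquad h=h^{[j]}(y\pm y_j,s\pm s_j)\pm4\sum_{l\neq j}\operatorname{sgn}(j-l)\alpha_l.$$

Take $y=y(x,t)$. By (13), the point $y'=y\pm y_j$ satisfies
$$y'+\tfrac12h^{[j]}(y',s\pm s_j)=x\pm x_j+O(e^{-\gamma|t|}).$$
For small $\alpha_0$, both $y'$ and the exact root $y^{[j]}(x\pm x_j,t\mp s_j)$ lie in the convex strip $|\operatorname{Im}y|\le\frac12$. On that strip, (19) and Cauchy's estimate show that $|h^{[j]}_y|\le1$ and that $w_y^{[j]}$ is bounded. The two points therefore differ by $O(e^{-\gamma|t|})$, and so do the values of $w^{[j]}$ at them.

By (i), the other terms of (18) are exponentially small in this region. The $N$ regions cover all $x$, which proves (ii).

**Proof of (iii).** Suppose that $q^2$ is real. The breather $q^{[j]}$ is invariant under $(x,t)\mapsto(x+\pi|k_j|^2/\beta_j,\ t-\pi/\beta_j)$. Iterating this translation in (18) shows that $(q^{[j]})^2$ is real.

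Omit the index $j$, fix $t$, and let $x\to-\infty$. By (16), $y=x-2\alpha+O(e^{-2\operatorname{Re}X})$. So $X$ and $Y$ are real up to errors of that order. Squaring (16) gives
$$(q^{[j]})^2=\frac{4\alpha^2}{\beta^2}e^{-2X-2\mathrm i\nu}\Big(2|k|^2\delta-k^2e^{-2\mathrm iY-2\mu}-k^{*2}e^{2\mathrm iY+2\mu}\Big)+O(e^{-4\operatorname{Re}X}).$$
As $x\to-\infty$, $\operatorname{Re}Y$ runs repeatedly through all values modulo $2\pi$. Reality forces the coefficients of $e^{2\mathrm iY}$ and $e^{-2\mathrm iY}$ to be conjugate, that is, $e^{4\mu}=e^{4\mathrm i\nu}$. Hence $\mu=0$ and $\sin2\nu=0$.

Finally, $q^2=y_t/y_x$, so a real $y(x,t)$ would give a real $q^2$. ∎

### 3.3 A sharp threshold at arbitrary amplitude

The inversion of the hodograph can fail even when the solution of (1) is smooth. For the following wave, an imaginary translate of a local soliton, we can say exactly when it does.

Let $\sigma_1=-\sigma_2=1$, $k=\alpha+\mathrm i\beta=|k|e^{\mathrm i\vartheta}$ with $0<\vartheta<\pi/2$, and $Z=X+\mathrm i\nu$ with $0\le\nu<\pi/2$. Put
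$$\binom uv=\alpha\binom{\cos Y}{\sin Y}\operatorname{sech}Z,\qquad\rho=1-\cos^2\vartheta\operatorname{sech}^2Z,\qquad\chi=y+\alpha\tanh Z.$$
Here $\tilde u^*=u$, $\tilde v^*=-v$ and $q=(u,0,v,0)$. Differentiation gives
$$q_{ys}=(1-2\rho)q,\qquad q_y^2=\rho(1-\rho),\qquad \chi_y=\rho,\qquad \chi_s=q^2.$$
So this is a solution of (1), smooth for all real $(y,s)$.

**Proposition 5.** The equation $\chi(y,-t)=x$ has a $C^1$ solution $y(x,t)$ on $\mathbb R^2$, with $y-x$ bounded and $\operatorname{Im}y\to0$ as $x\to\pm\infty$, if and only if
$$\nu<\nu_*:=\vartheta-\sin\vartheta\cos\vartheta.$$
In that case it yields a global real-analytic solution of (2).

**Proof.** The equation is equivalent to
$$F(Z):=Z-\cos^2\vartheta\tanh Z=\mathrm i\nu-\alpha(t+x/|k|^2).$$
On the strip $|\operatorname{Im}Z|<\vartheta$ we have $|\cosh Z|>\cos\vartheta$. Hence $\operatorname{Re}F'>0$, and $F$ is injective there. On the upper edge,
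$$\operatorname{Im}F=\vartheta-\frac{\cos^2\vartheta\sin2\vartheta}{\cosh(2\operatorname{Re}Z)+\cos2\vartheta}\ge\nu_*.$$
Also, $F$ is odd and $F(Z)-Z$ is bounded on the strip. By the argument principle, $F$ takes every value with $|\operatorname{Im}F|<\nu_*$ in the strip. For $\nu<\nu_*$ this gives the required inverse, and the symmetry follows from uniqueness as in Proposition 3.

Now let $\nu\ge\nu_*$. A solution would give a path on which $\operatorname{Im}F=\nu$ and $F'\ne0$. Along it, $\operatorname{Re}Z$ runs from $+\infty$ to $-\infty$, and $\operatorname{Im}Z\to\nu$ at both ends. The path cannot meet the lines $\operatorname{Im}Z=0$ and $\operatorname{Im}Z=\pi/2$, on which $\operatorname{Im}F$ equals $0$ and $\pi/2$. So it passes through a point $\mathrm ib$ with $0<b<\pi/2$. There
$$\nu=b-\cos^2\vartheta\tan b\le\nu_*.$$
Equality holds only at $b=\vartheta$, where $F'=0$. This is a contradiction. ∎

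## 4. Solutions with real density

We now determine what the real hodograph transformation can produce. Let $\mathcal D\subset\mathbb R^2$ be a connected open set containing a half-strip $(-\infty,y_0)\times J$, where $J$ is a bounded open interval. We say that a function *decays* if it and all its derivatives tend to zero as $y\to-\infty$, uniformly for $s\in J$.

**Lemma 6.** Let $r,f_1,\dots,f_d$ be real-analytic, complex-valued functions on $\mathcal D$ with $f_{i,ys}+rf_i=0$. Suppose that $r-1$ and all the $f_i$ decay. Let $G$ be a constant symmetric matrix, and put
$$K(z;z')=\sum_{i,j}G_{ij}f_i(z)f_j(z').$$
If $K(z;z)\equiv0$, then $K\equiv0$ on $\mathcal D\times\mathcal D$.

**Proof.** *Step 1: equal values of $y$.* Fix $s_0\in J$ and set
$$K_{ij}(y)=\partial_s^i\partial_{s'}^jK(y,s;y,s')\big|_{s=s'=s_0}.$$
We show by induction on $\ell=i+j$ that these functions vanish. By hypothesis, $K_{00}=0$.

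For $i,j\ge1$, the differential equation expresses $dK_{ij}/dy$ as a linear combination of functions $K_{i'j'}$ with $i'+j'<\ell$. So $K_{ij}$ is constant, and decay makes it zero. Differentiating $K(z;z)=0$ gives $\sum_i\binom\ell iK_{i,\ell-i}=0$. Together with symmetry, this gives $K_{\ell0}=K_{0\ell}=0$. By analyticity, $K(y,s;y,s')=0$ in the half-strip.

*Step 2: different values of $y$.* Fix $s'\in J$ and set
$$F_j(y,s)=\partial_{y'}^jK(y,s;y',s')\big|_{y'=y}.$$
Then $F_0=0$, and the differential equation gives
$$\partial_sF_{j+1}=\partial_y\partial_sF_j+rF_j.\tag{22}$$
Suppose that some $F_j$ is not identically zero, and let $F_\ell$ be the first. By (22), $F_\ell=a(y)$ for an analytic function $a\not\equiv0$. Define
$$g_0=1,\qquad g_{j+1}=\partial_yg_j+\int_{s_0}^srg_j\,ds.$$
Induction using (22) shows that
$$F_{\ell+j}=a(y)g_j+\sum_{i<j}a_{ji}(y)g_i$$
for suitable functions $a_{ji}$. The constants of integration contribute only multiples of $g_0$.

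Since $r-1$ decays, so does each $g_j-(s-s_0)^j/j!$. Thus $g_0(y,\cdot),\dots,g_d(y,\cdot)$ are linearly independent for all sufficiently negative $y$. Choose such a $y$ with $a(y)\ne0$. Then $F_\ell(y,\cdot),\dots,F_{\ell+d}(y,\cdot)$ are $d+1$ independent functions. But they all lie in the span of $f_1(y,\cdot),\dots,f_d(y,\cdot)$, which is impossible.

Hence every $F_j$ vanishes, for every $s'\in J$. Analytic continuation gives $K\equiv0$. ∎

**Theorem 7.** Let $\mathcal D=-\mathcal D$. Let $(q,\rho)$ be a real-analytic solution of (5) and (6) on $\mathcal D$ with $m=1$, such that $q$ and $\rho-1$ decay. Then $\rho$ is real if and only if
$$q=\sum_if_ie_i,\tag{23}$$
where the $f_i$ are real functions and the $e_i$ are constant vectors, independent over $\mathbb R$, with
$$e_i\cdot e_j=\varepsilon_i\delta_{ij},\qquad\varepsilon_i\in\{0,1,-1\},\qquad Se_i^*=\pm e_i.$$
In that case each $f_i$ is even or odd under $(y,s)\mapsto(-y,-s)$, and the $f_i$ solve the real local system
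$$\rho_s=\Big(\sum_i\varepsilon_if_i^2\Big)_y,\qquad f_{i,ys}+(2\rho-1)f_i=0,\qquad\sum_i\varepsilon_if_{i,y}^2=\rho(1-\rho).\tag{24}$$

**Proof.** Suppose that $\rho$ is real. Since $(q^2)_y=\rho_s$ and $q$ decays, $q^2$ is real. The components of $q$ and of $q^*$ all solve $f_{ys}+(2\rho-1)f=0$. Apply Lemma 6 to these $2n$ functions with $G=\operatorname{diag}(I_n,-I_n)$. It shows that $q(z)\cdot q(z')$ is real for all $z,z'\in\mathcal D$.

Let $E$ be the real span of the values of $q$. The bilinear form is real on $E$. The map $a\mapsto Sa^*$ sends $q(z)$ to $q(-z)$, so it is an involution of $E$, and it preserves the form. Its two eigenspaces are therefore orthogonal. Diagonalizing the form on each eigenspace gives the vectors $e_i$ and the expansion (23). The parity of the $f_i$ follows from (5). The system (24) follows from (6), because $\rho$ is real and the $e_i$ are independent over $\mathbb R$.

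Conversely, (23) makes $\rho(1-\rho)=q_y^2$ real. At each point, then, either $\rho$ is real or $\operatorname{Re}\rho=\frac12$. Since $\rho\to1$ as $y\to-\infty$, $\rho$ is real on an open set. By analyticity it is real everywhere. ∎

The components with $\varepsilon_i\ne0$ form an even or odd real solution of Matsuno's local multi-component system [4], written in hodograph variables. The components with $\varepsilon_i=0$ are linear waves that do not affect $\rho$. So, among decaying analytic solutions, the real hodograph gives only local solutions in a constant complex frame, with linear waves added in null directions.

## 5. Analyticity of solutions with non-real velocity

Theorem 4 uses holomorphic dependence on $y$. We now show that the equation itself forces analyticity. Call $q$ a *classical* solution if $q$ and $q_x$ are $C^1$. The proof uses the parameter trick of Angenent [15].

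**Theorem 8.** Let $q$ be a classical solution of (4) near $(x_0,t_0)$, with $\operatorname{Im}q^2(x_0,t_0)\ne0$. Then $q(\cdot,t_0)$ is real-analytic near $x_0$.

In particular, suppose that (2) has a classical solution for $|t|<T$ with data $(u_0,v_0)$. Then $u_0$ and $v_0$ are analytic at every $x$ where
$$\operatorname{Im}\big(\sigma_1u_0(x)u_0^*(-x)+\sigma_2v_0(x)v_0^*(-x)\big)\ne0.\tag{25}$$
The Schwartz data that admit no classical solution for any $T>0$ are dense in the Schwartz space.

**Proof.** Put $p=q_x$. Move $(x_0,t_0)$ to the origin and replace $q$ and $p$ by their values at $(\lambda x,\lambda t)$, with $\lambda>0$ small. Then
$$p_t-q^2p_x=\lambda F(q,p),\qquad q_x=\lambda p,\qquad F(q,p)=(1-p^2)q+2(q\cdot p)p.$$

Let $Q_0=q^2(0,0)$, $P=\partial_t-Q_0\partial_x$ and $z=x+Q_0t$. Since $Q_0\notin\mathbb R$, $z$ is a complex coordinate and $P=(Q_0^*-Q_0)\partial_{\bar z}$. Let $U=\{|z|<1\}$. A constant multiple of the Cauchy transform gives a bounded operator $\mathcal T:L^4(U)\to W^{1,4}(U)$ with $\mathcal TPf=f$ for all $f\in C_c^1(U)$ [16, Ch. 4]. Also $W^{1,4}(U)\subset C(\bar U)$. On $U$, the functions $q$ and $p$ are bounded uniformly in $\lambda$, and $q^2-Q_0$ and $p_x$ are $O(\lambda)$.

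Choose a real $\zeta\in C_c^\infty(U)$ with $\zeta(0,0)=1$. For small real $a$ put
$$f_a(x,t)=p(x+a\zeta(x,t),t)-p(x,t).$$
Then $f_a\in C_c^1(U)$, and $f_a\to0$ in $C^1$ as $a\to0$. Let $\mathcal I$ denote integration in $x$ from the left boundary of $U$. Define
$$R(a,f)=q+\lambda\,\mathcal I\big[(1+a\zeta_x)(p+f)-p\big],$$
$$\mathcal N(a,f)=\Big(\frac{R^2+a\zeta_t}{1+a\zeta_x}-Q_0\Big)(p+f)_x+\lambda F(R,p+f)-Pp.$$
By the chain rule, $R(a,f_a)=q(x+a\zeta,t)$ and $Pf_a=\mathcal N(a,f_a)$. Hence $f_a=\mathcal T\mathcal N(a,f_a)$.

The map $\mathcal N$ is holomorphic from a neighborhood of the origin in $\mathbb C\times W^{1,4}$ into $L^4$, and $\mathcal N(0,0)=0$. Its derivative with respect to $f$ at the origin has norm $O(\lambda)$. For small $\lambda$, the holomorphic implicit function theorem gives a unique small solution $f(a)$ of $f=\mathcal T\mathcal N(a,f)$, and $f(a)$ is holomorphic in $a$.

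By uniqueness, $f(a)=f_a$ for small real $a$. Evaluating at the origin shows that $p(a,0)-p(0,0)$ is analytic in $a$. Hence $q(\cdot,0)$ is analytic near $0$. The statement about $(u_0,v_0)$ is the case $t_0=0$.

For density, an arbitrarily small perturbation of any Schwartz data achieves (25) at some $x_0\ne0$. If $u_0$ is then analytic at $x_0$, add a small multiple of a test function that is not analytic there. Condition (25) persists, so no classical solution exists. ∎

## 6. Conclusions and discussions

A complex density does not prevent the passage from the nonlocal cm-CID equation to the nonlocal cm-CSP equation. The DT of Theorem 2, combined with a complex inversion of the hodograph, gives global $N$-breathers of (2) in the focusing, mixed and defocusing cases. Each breather leaves the collision with its shape and polarization unchanged. Theorem 7 shows that a real density reduces the problem to a local one. Theorem 8 shows that a non-real velocity forces analyticity in space.

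These results have limits. Theorem 4 requires small amplitudes, and we have a sharp threshold only for the wave of Proposition 5. Theorem 7 assumes analyticity and decay. Theorem 2 is not built on the $4\times4$ Lax pair of [8], and we do not claim that it reproduces the transformation of [8] for every seed. It does apply to nonzero backgrounds and multiple poles, but we have not studied the hodograph inversion in those cases. Theorem 8 suggests one further problem: global existence for (2) with general small data that are analytic in a strip.
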